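\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\tfrac12}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{A classification of universal rotor types}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A rotor type is a periodic rule for distributing chips among the out-edges of a vertex. It is universal if every periodic sequence is the hitting sequence of a network that uses only this rule. We prove the conjecture of He that a type is universal if and only if it is neither palindromic nor block-repetitive. More generally, we determine the hitting sequences that can be realized from an arbitrary set of types. For a single type, we also construct a realizing network in polynomial time. We reprove the known direction of the conjecture by linear equivalence for rotor-routing, which lets us use negative numbers of chips.
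\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a rotor network, each vertex sends the chips arriving at it along its out-edges according to a periodic sequence, called its rotor type. Chips are inserted one by one at a source, and each of them walks until it reaches a target. The list of the targets reached is the hitting sequence. Giacaglia, Levine, Propp and Zayas-Palmer \cite{GLPZ} proved that it is periodic, so a whole network behaves like a single rotor. They also found two properties that a network inherits from its rotors: being palindromic, and consisting of constant blocks of a given length $m$.

This paper is about the converse question: which rotors can be built from given ones? He \cite{He} conjectured in 2011 that a single type suffices for building all periodic sequences, unless one of the two properties above forbids it. The same work reduces the conjecture to types with two letters, and confirms it for several classes of types using a small network called the compressor. A computer search based on the compressor left 272 two-letter types of period at most 17 undecided. We know of no later progress on the conjecture. A related universality theorem of Holroyd, Levine and Winkler \cite{HLW} concerns a fixed list of abelian gates, which may create and destroy chips.

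Our tool for the known direction of the conjecture is the linear equivalence of T\'othm\'er\'esz \cite{Tot}. In this approach one ignores whether routings are legal, allows negative numbers of chips, and regards a full turn of a rotor as a firing. In Section \ref{sec:lin}, we use it to describe the hitting sequence for every integer number of chips, which gives short proofs of the results of \cite{GLPZ} mentioned above. We then turn to balanced types, for which chips can be counted modulo full turns, with a modulus that does not grow when rotors are composed.

In Section \ref{sec:char}, we prove He's conjecture. In fact, for an arbitrary set of types, universal or not, we determine all the hitting sequences it can produce (Theorem \ref{thm:main}). It follows that the properties found in \cite{GLPZ} and their conjunctions are the only nontrivial properties of rotor types that pass from the rotors to the network.

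In Section \ref{sec:size}, we show that the construction is efficient. If a sequence of period $p$ can be built from a type of period $L$, then $pL^{O(1)}$ rotors suffice, and the network can be found in polynomial time. The dependence on $p$ is optimal.

\subsection{Basic notations}

Digraphs are finite and may have loops and parallel edges. (Remark \ref{rem:simple} shows that neither is needed.) For an element $a$ of a finite set $A$, we write $\one_a\in\Z^A$ for the corresponding unit vector. Inequalities between vectors are meant coordinatewise.

We index sequences by the set $\HH=\Z+\half$ of half-integers, so that the $n$-th term of a sequence has position $n-\half$. With this convention, reversing a sequence is the map $k\mapsto -k$, and the integers are the gaps between consecutive positions. For integers $c<c'$, the \emph{interval} $(c,c')$ is the set of the $c'-c$ elements of $\HH$ lying between $c$ and $c'$.

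\subsection{Rotor types}

A \emph{rotor type}, or briefly a \emph{type}, is a periodic map $r$ from $\HH$ onto a finite set of \emph{letters}. Types that differ only in the names of the letters are identified. Periods need not be minimal. For a word $w$, we write $w^\infty$ for the type that repeats $w$, with one copy starting at position $\half$.

\begin{definition}
A type $r$ is \emph{palindromic} if $r(-k)=r(k)$ for each $k\in\HH$. An integer $n$ is a \emph{break} of $r$ if $r(n-\half)\neq r(n+\half)$. The type is \emph{$m$-repetitive} if all of its breaks are divisible by $m$, and it is \emph{block-repetitive} if it is $m$-repetitive for some $m\geq2$.
\end{definition}

Thus $w^\infty$ is palindromic exactly if the word $w$ is a palindrome. The \emph{$m$-fold stretch} of $w^\infty$ is obtained by writing each letter of $w$ $m$ times in a row. The $m$-repetitive types are exactly the $m$-fold stretches. Stretching multiplies the breaks by $m$, and does not affect whether a type is palindromic.

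The \emph{counting function} of a type $r$ with alphabet $A$ is the map $F_r\colon\Z\to\Z^A$ given by
$$
F_r(0)=0,\qquad F_r(n+1)-F_r(n)=\one_{r(n+\frac12)}\quad(n\in\Z).
$$
A type $r$ is palindromic if and only if $F_r(-n)=-F_r(n)$ for all $n$. A type $q$ is the $m$-fold stretch of $r$ if and only if $F_q(mn)=mF_r(n)$ for all $n$.

The \emph{position map} of a letter $a$ is the increasing bijection $j_{r,a}\colon\HH\to r^{-1}(a)$ that preserves signs. We write $j_a$ if the type is clear, and we call $j_a(k)$ the occurrence of $a$ with \emph{index} $k$. Position maps do not decrease distances, and $|j_a(k)|\geq|k|$. If $a$ occurs $L_a$ times in a period of length $L$, then
\begin{equation}\label{eq:turn}
j_a(k+L_a)=j_a(k)+L .
\end{equation}

\subsection{Rotor networks}

A \emph{network} is a digraph whose vertex set is the disjoint union of a set $V$ of \emph{rotors} and a set $T$ of \emph{targets}, with a distinguished \emph{source} $s\in V$. Targets have no out-edges. We assume that every vertex can be reached from $s$, and that some target can be reached from every vertex. Each $v\in V$ carries a type $r_v$ whose letters are the out-edges of $v$. The $n$-th departure from $v$ uses the edge $r_v(n-\half)$.

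Put a chip on $s$ and let it walk until it reaches a target. This happens after finitely many steps, as otherwise no edge would leave the set of rotors visited infinitely often. Repeat this with further chips, never resetting the rotors. Let $h(n-\half)$ be the target reached by the $n$-th chip. The sequence $h$ is the \emph{hitting sequence} of the network, and we say that the network \emph{realizes} $h$. Every edge is used infinitely often, so every target occurs in $h$.

\begin{definition}
For a set $\cR$ of types, $\gen{\cR}$ denotes the set of sequences realized by networks in which the type of each rotor belongs to $\cR$. A type $r$ is \emph{universal} \cite{He} if $\gen{r}=\gen{\{r\}}$ contains every type.
\end{definition}

\section{Linear equivalence}\label{sec:lin}

Fix a network, and for each $v\in V$ fix a period $L_v$ of $r_v$. A \emph{configuration} is a pair $(x,\varrho)$, where $x\in\Z^{V\cup T}$ is a \emph{divisor}, and $\varrho(v)\in\Z/L_v\Z$ is the state of the rotor $v$. Initially $\varrho=0$. A \emph{routing} at $v$ moves one chip from $v$ along the edge $r_v(\varrho(v)+\half)$ and increases $\varrow(v)$ by one, whether or not $v$ has a chip. Routings are invertible, and they commute with each other.

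\begin{definition}[cf.~\cite{Tot}]
Two configurations are \emph{linearly equivalent} if routings and inverse routings transform one into the other.
\end{definition}

\begin{remark}
Inverse routings are not needed in \cite{Tot}, where the digraphs are strongly connected. Negative chips and an equivalence of rotor configurations also appear in \cite{GLPZ}, and routing with integer multiplicities is studied in \cite{ACDE,ACE}. Lemma \ref{lem:unique} below is a signed version of the switching flow argument of \cite{Dohrau}. We claim no novelty for it or for its two consequences.
\end{remark}

Let $F_v\colon\Z\to\Z^{V\cup T}$ be the counting function of the sequence formed by the heads of the edges $r_v(k)$. For $z\in\Z^V$, put
$$
\partial(z)=\sum_{v\in V}\bigl(F_v(z_v)-z_v\one_v\bigr).
$$
The configurations equivalent to $(x,0)$ are the pairs $(x+\partial(z),(z_v\bmod L_v)_{v\in V})$. A full turn of the rotor $v$ acts as a firing:
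\begin{equation}\label{eq:firing}
\partial(z+L_v\one_v)=\partial(z)+\Delta_v,\qquad\text{where }\Delta_v=F_v(L_v)-L_v\one_v .
\end{equation}
The restrictions of the vectors $\Delta_v$ to $V$ are the columns of a reduced Laplacian matrix. Since a target can be reached from every vertex, this matrix is nonsingular by the matrix-tree theorem. Its cokernel, the \emph{Picard group} of the network, is therefore finite.

\begin{lemma}\label{lem:unique}
If the divisors $x+\partial(z)$ and $x+\partial(z')$ both vanish on $V$, then they are equal.
\end{lemma}

\begin{proof}
Let $D_v=F_v(z_v)-F_v(z'_v)$ and $U=\{v\in V: z_v>z'_v\}$. The entries of $D_v$ sum to $z_v-z'_v$. They are nonnegative for $v\in U$ and nonpositive otherwise. By assumption, $\sum_{v\in V}D_v(u)=z_u-z'_u$ for each $u\in V$. Hence
$$
\sum_{u\in U}(z_u-z'_u)\leq\sum_{v\in U}\sum_{u\in U}D_v(u)\leq\sum_{v\in U}(z_v-z'_v).
$$
The second inequality must be an equality, so $D_v$ vanishes on $T$ for each $v\in U$. Thus $\partial(z)\leq\partial(z')$ on $T$. The opposite inequality follows by symmetry.
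\end{proof}

\begin{prop}\label{prop:hitting}
Let $p$ be the order of $\one_s$ in the Picard group. Then the hitting sequence has period $p$, and so it extends uniquely to a type $h$. For each $n\in\Z$, $F_h(n)$ is the only divisor of the form $n\one_s+\partial(z)$ that vanishes on $V$.
\end{prop}

\begin{proof}
Call $z$ a \emph{solution} for $n$ if $n\one_s+\partial(z)$ vanishes on $V$, and in this case denote this divisor by $\Phi(n)$. By Lemma \ref{lem:unique}, it does not depend on $z$. For $n\geq0$, the numbers of departures during the walks of the first $n$ chips form a solution. Hence $\Phi(n)$ counts the first $n$ terms of the hitting sequence.

Choose $f\in\Z^V$ such that $y=p\one_s+\sum_v f_v\Delta_v$ vanishes on $V$. By \eqref{eq:firing}, adding $\pm(L_vf_v)_{v\in V}$ to a solution for $n$ gives a solution for $n\pm p$. So $\Phi$ is defined on all of $\Z$, and $\Phi(n+p)=\Phi(n)+y$. The increments of $\Phi$ are therefore $p$-periodic, which proves both claims.
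\end{proof}

\begin{coroll}[{cf.~\cite{GLPZ}}]\label{cor:GLPZ}
If all rotors of a network are palindromic, then so is the hitting sequence. If the type of each rotor is replaced by its $m$-fold stretch, then the hitting sequence is replaced by its $m$-fold stretch.
\end{coroll}

\begin{proof}
Let $z$ be a solution for $n$. In the first case $\partial(-z)=-\partial(z)$, so $-z$ is a solution for $-n$, with divisor $-F_h(n)$. In the second case $mz$ is a solution for $mn$ in the stretched network, with divisor $mF_h(n)$.
\end{proof}

\subsection{Operations on types}

Fix a nonempty set $\cR$ of types, and call the elements of $\gen{\cR}$ \emph{realizable}. Networks with one rotor show that $\cR\subseteq\gen{\cR}$. We use three operations on a type $r$.
\begin{itemize}
\item \emph{Merging} identifies some of the letters.
\item \emph{Splitting} a letter $a$ by a type $q$, whose letters are new, writes $q(k)$ at position $j_{r,a}(k)$ for each $k\in\HH$. A letter $a'$ of $q$ then has position map $j_{r,a}\circ j_{q,a'}$.
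\item \emph{Deleting} some letters, but not all, removes their occurrences. The remaining terms are moved towards $0$ from both sides to close the gaps.
\end{itemize}

\begin{lemma}\label{lem:operations}
Applied to realizable types, these operations give realizable types. Merging and deleting need no new rotors, and for splitting, the numbers of rotors add up.
\end{lemma}

\begin{proof}
Take a network realizing $r$. To merge letters, identify the corresponding targets. To split $a$, identify the target $a$ with the source of a network realizing $q$. To delete letters, identify the corresponding targets with the source, so that a chip arriving there continues as the next chip would have done. In each case, the new hitting sequence agrees with the result of the operation at the positive positions. Both sequences are periodic, hence they agree everywhere.
\end{proof}

\begin{definition}
A \emph{selector} is the position map of a letter of a realizable type.
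\end{definition}

The identity map is a selector, as we may merge all letters. By splitting, a composition of selectors is a selector.

\begin{notation}
Let $r$ be realizable, and for each letter $a$, let $J_a$ be a selector. The \emph{thinning} of $r$ by these selectors keeps the terms at the positions $j_a(J_a(k))$, removes all other terms, and closes the gaps towards $0$. The term kept from position $j_a(J_a(k))$ becomes the occurrence of $a$ with index $k$. If all the $J_a$ are equal to $J$, we denote the thinning by $r[J]$.

We set $r^{(1)}=r$, and obtain $r^{(d+1)}$ by splitting each letter of $r^{(d)}$ by a copy of $r$. The letters of $r^{(d)}$ are the words $w=a_1\dots a_d$, with position maps $j_w=j_{a_1}\circ\dots\circ j_{a_d}$. For the empty word, $j_w$ is the identity.
\end{notation}

The types $r^{(d)}$ are realizable by Lemma \ref{lem:operations}. So is any thinning: split each letter $a$ by a realizable type that has a letter with position map $J_a$, and delete the other letters of that type.

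\subsection{Balanced types}

Under composition, the periods in \eqref{eq:turn} usually multiply. The following types avoid this growth.

\begin{definition}
A type with $t\geq2$ letters is \emph{$N$-balanced} if it has period $tN$ and each letter occurs $N$ times in such a period. Equivalently, $j_a(k+N)=j_a(k)+tN$ for all $a$ and $k$. A selector $J$ is \emph{$N$-regular} if there is a positive integer $\lambda$ such that $J(k+N)=J(k)+\lambda N$ for all $k$.
\end{definition}

A full turn of an $N$-balanced rotor sends $N$ chips along each out-edge, so it is invisible modulo $N$. Accordingly, the position maps of a realizable $N$-balanced type are $N$-regular. Compositions of $N$-regular selectors are $N$-regular, and all of them act on the same finite set $\HH/N\Z$. If $r$ is $N$-balanced, then so is $r^{(d)}$, and $r$ is also $N'$-balanced for each positive multiple $N'$ of $N$.

\begin{lemma}\label{lem:thinning}
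Let $r$ be a realizable $N$-balanced type with $t$ letters, and let $J$ be an $N$-regular selector. Then $r[J]$ is $N$-balanced. Moreover, let $n$ be an integer with $J(n+\half)-J(n-\half)\geq N$. Then an occurrence of a letter in $r[J]$ has position less than $tn$ if and only if its index is less than $n$.
\end{lemma}

\begin{proof}
We have $j_a(J(k+N))=j_a(J(k))+\lambda tN$. So the kept terms repeat with period $\lambda tN$, and each letter is kept $N$ times in a period. This gives the first claim.

If $x,y\in\HH$ and $y-x\geq N$, then $x<iN<y$ for some integer $i$. As position maps preserve signs, any two letters $a,a'$ satisfy
$$
j_a(x)-itN=j_a(x-iN)<0<j_{a'}(y-iN)=j_{a'}(y)-itN .
$$
Hence in $r[J]$, all occurrences of index less than $n$ precede all occurrences of index greater than $n$. The same is true with $0$ in place of $n$, and in that case the two groups meet at $0$. Exactly $t|n|$ occurrences have index between $0$ and $n$, so the two groups for $n$ meet at $tn$.
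\end{proof}

\section{A characterization of the realizable types}\label{sec:char}

Corollary \ref{cor:GLPZ} shows that palindromic and block-repetitive types are not universal. Our main theorem says that it accounts for all restrictions on hitting sequences.

\begin{thm}\label{thm:main}
Let $\cR$ be a set of rotor types containing a nonconstant type, and let $m$ be the greatest common divisor of all breaks of all members of $\cR$.
\begin{enumerate}
\item[(i)] If every member of $\cR$ is palindromic, then $\gen{\cR}$ is the set of all palindromic $m$-repetitive types.
\item[(ii)] Otherwise, $\gen{\cR}$ is the set of all $m$-repetitive types.
\end{enumerate}
\end{thm}

\begin{coroll}[He's conjecture]
A rotor type is universal if and only if it is neither palindromic nor block-repetitive.
\end{coroll}

The essential case is $m=1$, and we treat it in four steps. First we pass to balanced types. Then we construct a selector that moves any two consecutive positions far apart. Using this selector, we realize all palindromic types. Only the last step needs a member of $\cR$ that is not palindromic.

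Until the proof of Theorem \ref{thm:main}, we assume that $\cR$ is a finite set of nonconstant types with a common period $L$, and that their breaks have greatest common divisor $1$.

\subsection{Balancing}

The usual way of balancing a type deletes terms, and this may destroy the information about the breaks. We therefore balance each type without changing its beginning.

\begin{lemma}\label{lem:balancing}
For some $N\leq L^4$, there is a realizable $N$-balanced type $b$ with two letters, and for each $r\in\cR$ there is a realizable $N$-balanced type $\hat r$ that agrees with $r$ on $(0,2L)$. The breaks of the types $\hat r$, taken together, have greatest common divisor $1$.
\end{lemma}

\begin{proof}
The construction of $b$ is von Neumann's trick for obtaining a fair coin \cite{vN}; compare the compressor of \cite{He}. Merge the letters of a member of $\cR$ into two letters $1$ and $2$, occurring $L_1$ and $L_2$ times in a period, and put $N_0=L_1L_2\leq L^2/4$. Let $b$ be the thinning of this type by $J_1=j_2$ and $J_2=j_1$. By \eqref{eq:turn}, both $j_1\circ j_2$ and $j_2\circ j_1$ increase by $L^2$ when the argument increases by $N_0$. Hence $b$ is $N_0$-balanced. Put $N_1=2LN_0$ and $N=LN_1$. Then $N\leq L^4$, and $b$ is $N$-balanced.

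Let $r\in\cR$ have alphabet $A$ of size $t$, and choose $d$ with $2^d\geq2Lt$. At most $2L$ letters of $b^{(d)}$ occur in $(0,2L)$. Choose $t$ disjoint groups of $2L$ letters such that the first group contains all of these. Delete the letters outside the groups, and merge each group. The resulting type has $t$ letters, it is $N_1$-balanced, and it is constant on $(0,2L)$. For $a\in A$, let $e_a$ be a copy of it with alphabet $A$, named so that the value on $(0,2L)$ is $a$. Define $\hat r$ by
$$
\hat r(j_{r,a}(k))=e_a(k)\qquad(a\in A,\ k\in\HH).
$$
It arises from $r$ by splitting and merging, so it is realizable. If $j_{r,a}(k)\in(0,2L)$, then $k\in(0,2L)$. Thus $\hat r$ agrees with $r$ on this interval.

Let $a$ occur $L_a$ times in a period of $r$ of length $L$. During $tN=tN_1L$ steps, $r$ makes $tN_1$ full turns. Meanwhile $e_a$ makes $L_a$ full turns of length $tN_1$, and it produces each letter $L_aN_1$ times. So $\hat r$ has period $tN$, and each letter occurs $\sum_aL_aN_1=N$ times in a period.

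Finally, $r$ has a break $n$ with $0<n<L$, and both $n$ and $n+L$ are breaks of $\hat r$. Every break of $r$ is congruent modulo $L$ to a break in $\{1,\dots,L\}$, which is also a break of $\hat r$. Hence a common divisor of the breaks of $\hat r$ divides $L$ and all breaks of $r$.
\end{proof}

From now on, $N$, $b$ and $\hat r$ are as in this lemma.

\subsection{Separating consecutive positions}

Let $\cB$ be a nonempty finite set of realizable $N$-balanced types. We write $\cM(\cB)$ for the monoid generated under composition by their position maps. It consists of $N$-regular selectors.

\begin{definition}
A selector $J$ \emph{separates} the integer $n$ if $J(n+\half)-J(n-\half)\geq2$. An integer is a \emph{cut} of $\cB$ if some element of $\cM(\cB)$ separates it.
\end{definition}

Whether an $N$-regular selector separates $n$ depends only on $n$ modulo $N$. In particular, the set of cuts is $N$-periodic. The next lemma is proved by counting modulo full turns, and this is where we need balance.

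\begin{lemma}\label{lem:cuts}
Let $q\in\cB$.
\begin{enumerate}
\item[(i)] Every break of $q$ is a cut, and $0$ is a cut.
\item[(ii)] If $j_{q,a}(n\pm\half)=n'\pm\half$ for a letter $a$ and integers $n,n'$, then $n$ is a cut if and only if $n'$ is a cut.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the alphabet of $q$, let $t=|A|$, and let $G$ be the set of integers that are not cuts. For $a\in A$ and $n\in G$, the positions $j_a(n\pm\half)$ are consecutive. Denote the integer between them by $\iota(a,n)$. It belongs to $G$, since if $J\in\cM(\cB)$ separated it, then $J\circ j_a$ would separate $n$.

The map $\iota\colon A\times G\to G$ is injective, because a position determines its letter and its index. Also, $\iota(a,n+N)=\iota(a,n)+tN$. So $\iota$ induces an injection
$$
A\times(G\bmod N)\longrightarrow(G\bmod tN).
$$
As $G$ is $N$-periodic, these two finite sets have the same size. It follows that $\iota$ is a bijection onto $G$.

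The value of $q$ is $a$ on both sides of $\iota(a,n)$, so no element of $G$ is a break. The position map of any letter other than $q(\half)$ separates $0$. This proves (i).

In (ii), if $n\in G$, then $n'=\iota(a,n)\in G$. Conversely, if $n'\in G$, then $n'=\iota(a',n'')$ for some $a'\in A$ and $n''\in G$. Comparing the letter and the index at position $n'+\half$ gives $a'=a$ and $n''=n$.
\end{proof}

\begin{lemma}\label{lem:spread}
There is a map $J\in\cM(\cB)$, composed of at most $N^3$ generators, such that $J(n+\half)-J(n-\half)\geq N$ for every cut $n$.
\end{lemma}

\begin{proof}
We first observe that if a cut $n$ lies between $x$ and $y$, then for each $K\in\cM(\cB)$, a cut lies between $K(x)$ and $K(y)$. It suffices to check this for a generator $j_{q,a}$. If the positions $j_{q,a}(n\pm\half)$ are consecutive, we use Lemma \ref{lem:cuts}(ii). Otherwise there is a break of $q$ between them, and we use Lemma \ref{lem:cuts}(i).

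Each cut is separated by a composition of at most $N$ generators. Indeed, take a shortest such composition. Before each generator is applied, the two images are consecutive. The integers between them are distinct modulo $N$, since otherwise some generators could be omitted.

Start from the identity map $K$. If $K$ does not separate a cut $n$, then by our observation the integer between $K(n-\half)$ and $K(n+\half)$ is a cut. Replace $K$ by $K'\circ K$, where $K'$ separates this latter cut. The new map separates the whole residue class of $n$, and also every integer separated by the old map. After at most $N$ steps, we obtain a composition $K$ of at most $N^2$ generators that separates all cuts.

If a cut lies between $x$ and $y$, then applying $K$ increases their distance by at least one, and a cut lies between the images. So we can take $J=K^N$.
\end{proof}

Coprime breaks do not imply that every integer is a cut. For example, if $\cB$ consists of the $4$-balanced type $(11121222)^\infty$, then $3$ and $4$ are breaks, but $2$ is not a cut. We overcome this by adding one more type to $\cB$.

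\begin{prop}\label{prop:sparse}
There is an $N$-regular selector $J^*$ such that $J^*(k+1)-J^*(k)\geq N$ for every $k\in\HH$.
\end{prop}

\begin{proof}
Let $\cB=\{\hat r:r\in\cR\}$, and let $J$ be the map given for $\cB$ by Lemma \ref{lem:spread}. Take a member $\hat r$ of $\cB$, and choose $d$ such that $q=\hat r^{(d)}$ has $t\geq N+2$ letters. The type $q^*=q[J]$ is realizable and $N$-balanced. Let $C$ be the set of cuts of $\cB$, and let $C^*$ be the set of cuts of $\cB\cup\{q^*\}$. By Lemma \ref{lem:spread}, it suffices to prove that $C^*=\Z$.

Let $c<c'$ be consecutive elements of $C$, and put $\ell=c'-c$. By Lemma \ref{lem:thinning}, the occurrences in $q^*$ with index in $(c,c')$ fill the interval $(tc,tc')$. For each letter $w$ of $q$, the map $j_{q,w}\circ J$ belongs to $\cM(\cB)$, so it takes $(c,c')$ to $\ell$ consecutive positions. These remain consecutive when the gaps are closed. Hence the position maps of the $t$ letters of $q^*$ take $(c,c')$, in some order, to the intervals
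$$
\bigl(tc+i\ell,\ tc+(i+1)\ell\bigr),\qquad i=0,\dots,t-1 .
$$

Now apply Lemma \ref{lem:cuts} to $\cB\cup\{q^*\}$. For $0<i<t$, the integer $tc+i\ell$ is a break of $q^*$, so it lies in $C^*$. For $0\leq i<t$ and $0<e<\ell$, we have $tc+i\ell+e\in C^*$ if and only if $c+e\in C^*$. Consequently,
$$
n\in C^*\iff n+\ell\in C^*\qquad\text{for all integers }n\text{ with }tc<n<tc'-\ell .
$$
This range consists of $(t-1)\ell-1\geq N$ consecutive integers, and $C^*$ is $N$-periodic. Therefore $C^*+\ell=C^*$.

Since $0\in C$, the differences of consecutive elements of $C$ generate a subgroup of $\Z$ containing $C$. This subgroup contains all breaks of the members of $\cB$, so it equals $\Z$ by Lemma \ref{lem:balancing}. Thus the nonempty set $C^*$ is invariant under all translations.
\end{proof}

\subsection{Realizing the palindromic types}

Let $\pi=b[J^*]$. By Lemma \ref{lem:thinning}, this type is $N$-balanced, and the two occurrences with index $k$ are at the positions $2k\pm\half$. In other words, $\pi$ is a concatenation of the words $12$ and $21$. (To our knowledge, types of this form were first studied in \cite{He}.) Renaming the letters to $+1$ and $-1$, we can write the position maps of $\pi$ as
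\begin{equation}\label{eq:pair}
j_\alpha(k)=2k+\half\alpha\,\sigma(k)\qquad(\alpha=\pm1),
\end{equation}
where $\sigma\colon\HH\to\{\pm1\}$ has period $N$. In this subsection, $j_w$ denotes the composition of these maps along a word $w$.

\begin{definition}
Two positions $k,k'\in\HH$ are \emph{related} if the product $\sigma(j_w(k))\,\sigma(j_w(k'))$ is the same for all words $w$, including the empty word.
\end{definition}

This is an equivalence relation. Positions that are congruent modulo $N$ are related, so there are at most $N$ classes. We collapse the classes two at a time, as in the pair criterion for synchronizing automata \cite{Cerny}.

\begin{lemma}\label{lem:sync}
There is a selector $J$ such that any two of its values are related.
\end{lemma}

\begin{proof}
For a word $w$, the position maps of the thinning $\pi[j_w]$ are
$$
f_{\alpha,w}(k)=2k+\half\alpha\,\sigma(j_w(k))\qquad(\alpha=\pm1).
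$$
Hence these maps are selectors. They take related positions to related positions. Indeed, if $k$ and $k'$ are related, then $\beta=\alpha\,\sigma(j_w(k))\,\sigma(k)$ does not change when $k$ is replaced by $k'$. So $f_{\alpha,w}(k)=j_\beta(k)$ and $f_{\alpha,w}(k')=j_\beta(k')$, and these two positions are related by definition.

Suppose that $k$ and $k'$ are not related. Then $\sigma(j_w(k))\,\sigma(j_w(k'))$ takes both values $\pm1$. Thus for either $\delta\in\{0,1\}$, we can choose $w$ and $\alpha$ such that
\begin{equation}\label{eq:double}
f_{\alpha,w}(k')-f_{\alpha,w}(k)=2(k'-k)+\delta .
\end{equation}
Only the pair of residues modulo $N$ matters in this choice, so $w$ can be taken of length less than $N^2$.

Let $g=\lceil\log_2N\rceil$, and choose $\delta_1,\dots,\delta_g\in\{0,1\}$ with
$$
2^g(k'-k)+\sum_{i=1}^g2^{g-i}\delta_i\equiv0\pmod N .
$$
Apply \eqref{eq:double} to the current pair with $\delta=\delta_1,\delta_2,\dots$, stopping as soon as the pair is related. This happens within $g$ steps, because after $g$ steps the two positions are congruent modulo $N$.

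Now start from the identity map $J$. As long as two values of $J$ are not related, compose $J$ on the left with at most $g$ maps $f_{\alpha,w}$ that make them related. Each such round decreases the number of classes meeting $J(\HH)$, so fewer than $N$ rounds are needed.
\end{proof}

\begin{prop}\label{prop:palindromes}
Every palindromic type is realizable.
\end{prop}

\begin{proof}
Let $h_1\dots h_p$ be a palindrome, and choose $d\geq1$ with $2^d\geq p$. By \eqref{eq:pair} and induction on $d$, the positions $j_w(k)$ with $|w|=d$ fill the interval of length $2^d$ centered at $2^dk$. Call the restriction of $\pi^{(d)}$ to this interval the \emph{block} of $k$. It contains each letter once, namely its occurrence with index $k$.

The offsets $o_w(k)=j_w(k)-2^{|w|}k$ vanish for the empty word, and satisfy
$$
o_{\alpha w}(k)=2o_w(k)+\half\alpha\,\sigma(j_w(k)).
$$
If $k$ and $k'$ are related and $\varepsilon=\sigma(k)\sigma(k')$, then induction gives $o_w(k')=\varepsilon\, o_w(k)$ for all $w$. So the blocks of related positions are either equal or reverses of each other.

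Take $J$ from Lemma \ref{lem:sync}. The realizable type $\pi^{(d)}[J]$ is the concatenation of the blocks of the positions $J(k)$, $k\in\HH$. Its letters can thus be numbered so that each of these blocks is $1,2,\dots,2^d$ or $2^d,\dots,2,1$. Delete the letters greater than $p$, and replace each remaining letter $i$ by $h_i$. Since $h_1\dots h_p$ is a palindrome, every block turns into this word.
\end{proof}

\subsection{Breaking the symmetry}

\begin{prop}\label{prop:all}
If some $r\in\cR$ is not palindromic, then every type is realizable.
\end{prop}

\begin{proof}
Choose a letter $a$ such that $r^{-1}(a)$ is not symmetric about $0$. Let $j=j_{r,a}$, and let $a$ occur $L_a$ times in a period of length $L$. The function $j(k)+j(-k)$ is not identically zero, and by \eqref{eq:turn} it has period $L_a$. So there is a $k_0\in(0,L_a)$ for which the positions
$$
x=j(k_0)\in(0,L)\qquad\text{and}\qquad y=j(-k_0)\in(-L,0)
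$$
satisfy $x\neq-y$. Hence we can choose a function $\tau\colon\HH\to\{\pm1\}$ of period $2L$ such that $\tau(-k)=-\tau(k)$ for all $k$, and $\tau(x)=\tau(y)=1$.

The set $X=\{k_0,-k_0\}+2L_a\Z$ is symmetric about $0$, so its indicator function is a palindromic type. By Proposition \ref{prop:palindromes}, there is a selector $K$ with image $X$. By \eqref{eq:turn}, the selector $j\circ K$ takes its values in $\{x,y\}+2L\Z$, and $\tau=1$ on this set.

Let $p\geq1$. Define a type $\Pi$ as follows: for $k\in\HH$, the interval of length $p$ centered at $pk$ carries the word $1,2,\dots,p$ if $\tau(k)=1$, and its reverse if $\tau(k)=-1$. As $\tau$ is odd, $\Pi$ is palindromic, so it is realizable. The thinning $\Pi[j\circ K]$ keeps whole intervals, and only intervals with $\tau=1$. It is therefore equal to $(1\,2\dots p)^\infty$. Every type of period $p$ arises from this one by merging.
\end{proof}

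\begin{proof}[Proof of Theorem \ref{thm:main}]
The members of $\cR$ are the $m$-fold stretches of the members of a set $\cR'$ whose breaks have greatest common divisor $1$. By Corollary \ref{cor:GLPZ}, $\gen{\cR}$ consists of the $m$-fold stretches of the members of $\gen{\cR'}$. So we may assume that $m=1$.

In case (i), the same corollary shows that only palindromic types are realizable. For the other inclusion, choose finitely many nonconstant members of $\cR$ whose breaks have greatest common divisor $1$. In case (ii), include a member that is not palindromic. Applying Proposition \ref{prop:palindromes} or Proposition \ref{prop:all} to this finite set completes the proof.
\end{proof}

Let us call a nonempty class $\mathcal C$ of types \emph{closed} if $\gen{\mathcal C}=\mathcal C$. A closed class is the same thing as a property of types that networks inherit from their rotors.

\begin{coroll}
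The closed classes are the class of the constant type, and for each $m\geq1$, the class of $m$-repetitive types and the class of palindromic $m$-repetitive types. The latter two are generated by $(1^m2^m)^\infty$ and by $(1^m2^{2m}1^m)^\infty$, respectively.
\end{coroll}

\begin{coroll}
If the initial states of the rotors may be chosen freely, then every nonconstant type realizes all types.
\end{coroll}

\begin{proof}
Apply Theorem \ref{thm:main} to the set of all shifts of the type. One shift has a break at $1$, so $m=1$. One has a break at $0$, so it is not palindromic.
\end{proof}

\begin{remark}\label{rem:simple}
The results remain true if loops and parallel edges are forbidden. Let $r\in\cR$ have $t\geq2$ letters. For each edge $uv$ of a network, take a new complete digraph on $t+1$ rotors of type $r$. Redirect the edge $uv$ to one of these rotors, and redirect one out-edge of another of them to $v$. Every chip entering the new part leaves it towards $v$. The resulting digraph is simple, and the hitting sequence is unchanged.
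\end{remark}

\section{The size of the networks}\label{sec:size}

In this section, a type is given by listing one of its periods. Theorem \ref{thm:main} shows that it can be decided in polynomial time whether $h\in\gen{r}$. Although the construction composes many rotors, it can also be carried out in polynomial time, since the modulus $N$ never changes.

\begin{thm}\label{thm:size}
There is an absolute constant $\gamma$ with the following property. If $r$ is a nonconstant type of period $L$, and $h\in\gen{r}$ has period $p$, then $h$ is realized by a network of at most $pL^\gamma$ rotors of type $r$. Such a network can be computed in time polynomial in $L$ and $p$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:GLPZ}, we may assume that the breaks of $r$ have greatest common divisor $1$. We follow Section \ref{sec:char} with $\cR=\{r\}$, always choosing the least admissible $d$. Recall that $N\leq L^4$.

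Call a type or a selector \emph{small} if our construction obtains it from $L^{O(1)}$ rotors. A small type has $L^{O(1)}$ letters. By Lemma \ref{lem:operations}, each of the following steps preserves smallness, with a larger exponent:
\begin{itemize}
\item merging and deleting letters;
\item splitting the letters by small types, or thinning by small selectors;
\item composing $L^{O(1)}$ small selectors;
\item passing from a nonconstant type $q$ to $q^{(d)}$, provided that $q^{(d)}$ has $L^{O(1)}$ letters.
\end{itemize}
These steps are nested to a bounded depth. First, $b$, $e_a$ and $\hat r$ are small. In Proposition \ref{prop:sparse}, $J$ and $J^*$ have at most $N^3$ factors, and $q$ has at most $L(N+2)$ letters. So $J$, $q$, $q^*$, $J^*$ and $\pi$ are small. The selector of Lemma \ref{lem:sync} is composed of at most $N\lceil\log_2N\rceil$ maps $f_{\alpha,w}$ with $|w|<N^2$, so it is small as well.

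Proposition \ref{prop:palindromes} uses at most $2p$ copies of $\pi$ and of this selector. This proves the bound for palindromic $h$. Proposition \ref{prop:all} uses one palindromic type of period $2Lp$, together with $p$ copies of $r$ and of a palindromic type of period at most $2L$. So the bound holds in general.

The choices in Lemmas \ref{lem:spread} and \ref{lem:sync}, including the tests for being a cut or being related, are made by breadth-first search on residues or pairs of residues modulo $N$. For this we need one period of each of $\hat r$, $q^*$ and $\pi$. The type $\hat r$ is computed directly from its definition. For the thinnings $q^*$ and $\pi$, we find the first $N$ kept positions of each letter by evaluating the selectors factor by factor, and we sort these positions. Each factor increases the number of binary digits by $O(\log L)$, so all this takes polynomial time.
\end{proof}

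The linear dependence on $p$ cannot be improved, even for sequences with two letters. This follows from the harmonic function argument of Holroyd and Propp \cite{HP}, which we include in the language of Section \ref{sec:lin}.

\begin{prop}
If all rotors of a network have period $L$, and the hitting sequence is $h=(1^\ell2^{2\ell}1^\ell)^\infty$, then there are at least $\ell/L$ rotors.
\end{prop}

\begin{proof}
Consider the random walk that leaves each rotor $v$ along an edge chosen according to its frequency in $r_v$. Let $\varphi(u)$ be the probability that this walk, started at $u$, ends at the target $1$. Then $\varphi\cdot\Delta_v=0$ for each $v\in V$. By Proposition \ref{prop:hitting}, for each $n$ there is a $z\in\Z^V$ with
$$
\varphi\cdot F_h(n)-n\varphi(s)=\sum_{v\in V}\varphi\cdot\bigl(F_v(z_v)-z_v\one_v\bigr).
$$
As a function of $z_v$, each summand is $L$-periodic, vanishes at $0$, and changes by at most one in a step. So the right-hand side is at most $|V|L/2$ in absolute value. Here $\varphi\cdot F_h(n)$ is the number of ones among the first $n$ terms of $h$. Letting $n\to\infty$ gives $\varphi(s)=\half$, and then $n=\ell$ gives $\ell/2\leq|V|L/2$.
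\end{proof}

\end{document}
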